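\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\Delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Partial Regularity and Blow-up Analysis for Stationary Solutions to Liouville Equations of Arbitrary Order}
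\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study stationary weak solutions to
$$(-\D)^su=Ve^u\quad\text{in }\Omega\subset\R^n$$
for every real $s>0$ and every $n>2s$. We prove that their singular set has zero $(n-2s)$-dimensional Hausdorff measure. For sequences with bounded mass whose $s$-harmonic parts satisfy a Harnack-type inequality, we show that mass can concentrate only if $2s$ is an integer, and that the blow-up set is then $(n-2s)$-rectifiable. No energy bound, Morrey bound or monotonicity assumption is needed. If $\min\{2s,n-2s\}\le4$, we also obtain the optimal bound $n-\lfloor2s\rfloor-1$ for the dimension of the singular set.
\end{abstract}

\noindent{\small{\bf MSC 2020.} 35J61, 35R11, 35J30, 35B44, 35B65.}

\tableofcontents

\section{Introduction and main results}

The subject of this paper is the regularity and compactness of weak solutions to the Liouville equation of order $2s$,
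\begin{equation}\label{eq}
(-\D)^su=Ve^u\quad\text{in }\Omega.
\end{equation}
Here $\Omega\subset\R^n$ is a bounded open set, $V$ is smooth and positive, and $s$ is any real number with $0<2s<n$. Throughout we write
$$\alpha:=n-2s.$$

A weak solution is a distributional solution with $u\in H^s_{loc}(\Omega)$ and $e^u\in L^1_{loc}(\Omega)$. If $s\notin\N$, it is understood that $u$ is defined on $\R^n$ and that $\int|u|(1+|x|)^{-n-2s}dx<\infty$. The energy associated with \eqref{eq} is formally $E(u)=\frac12\int|(-\D)^{s/2}u|^2-\int Ve^u$. Only its increments matter: for $\vp\in H^s$ with compact support in $\Omega$ we set
$$E(u+\vp)-E(u):=\langle(-\D)^su,\vp\rangle+\frac12\|(-\D)^{s/2}\vp\|_{L^2}^2-\int_\Omega V(e^{u+\vp}-e^u)\,dx.$$

In the critical dimension $n=2s$, equation \eqref{eq} prescribes the $Q$-curvature of a conformal metric. For $n=2$, Brezis and Merle \cite{BM} showed that a sequence of solutions with bounded mass $\int Ve^u$ can blow up only at finitely many points. Adimurthi, Robert and Struwe \cite{ARS} and Martinazzi \cite{Ma} extended this to even dimensions, away from the zero set of a polyharmonic function.

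For $n>2s$ the equation is supercritical and weak solutions may be singular. As for power nonlinearities \cite{Pa}, one then considers \emph{stationary} solutions, that is, weak solutions such that
\begin{equation}\label{stat}
E(u(\cdot+tX))-E(u)=o(t)\quad\text{as }t\to0,\quad\text{for all }X\in C_c^\infty(\Omega,\R^n).
\end{equation}
We denote by $S$ the singular set of $u$, the complement in $\Omega$ of the largest open set where $u$ is smooth. The following result is due to Da Lio \cite{DL} and Da Lio--Hyder \cite{DH} for $n=3$, and to Fu, Wang, Wang and Wu \cite{FWWW} for $n\ge4$.

\begin{thmx}[\cite{DL,DH,FWWW}]\label{thmA}
Let $s=1$ and $V\equiv1$. There is $\ve=\ve(n)>0$ such that every stationary solution in $B_2$ with $\int_{B_2}(|\nabla u|^2+e^u)\,dx\le\ve$ is smooth in $B_{1/4}$. Consequently $\HH^{n-2}(S)=0$ for every stationary solution.
\end{thmx}

Still for $s=1$, better bounds on $S$ are obtained in \cite{DH,FWWW} under a Morrey bound on $\nabla u$. Bartolucci, Leoni and Orsina \cite{BLO} proved that the concentration set of a sequence is rectifiable, assuming that $r^{2-n}\int_{B_r(x)}e^{u_k}$ is bounded and monotone in $r$. Rectifiability without this monotonicity is posed as an open problem in \cite{DH}.

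For $s\neq1$ we are aware of only one case in which partial regularity of stationary solutions is known. Yang and Zhao \cite{YZ} treated $n=2$, $s=\frac12$; they showed that $S$ is discrete and found precise asymptotics. Monotonicity formulas for \eqref{eq} are available for $s\le2$, see \cite{DH,HY,FWY}. At higher order such formulas are a known difficulty. For instance, Blatt's formula for triharmonic maps \cite{Bl} is restricted to $n\le20$.

Our aim is a theory that covers all orders and all dimensions. Let $K(x)=|x|^{-\alpha}$, and let $c_{n,s}K$ be the fundamental solution of $(-\D)^s$. Given a solution with finite mass, we define $\rho$, $v$ and $H$ by
\begin{equation}\label{decomp}
\rho=c_{n,s}Ve^u\,\mathbf 1_\Omega,\qquad v=K*\rho,\qquad\rho=e^{v+H}\quad\text{in }\Omega.
\end{equation}
Thus $H$ is the sum of $\log(c_{n,s}V)$ and of the $s$-harmonic function $u-v$, and it is smooth in $\Omega$. Our uniform estimates depend on the constant $\Lambda\ge1$ in the Harnack-type inequality
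\begin{equation}\label{harnack}
|\nabla H|\le\Lambda(1+|H|).
\end{equation}

\begin{thm}\label{thm-1}
Let $0<2s<n$. There are $\ve,C>0$, depending only on $n,s,\Lambda$, with the following property. If $u$ is a stationary solution to \eqref{eq} in $B_2$, if \eqref{harnack} holds in $B_1$, and if
$$\int_{B_2}Ve^u\,dx\le\ve,$$
then $u$ is smooth in $B_{1/2}$ and $v+Ve^u\le C$ there. Moreover, every stationary solution to \eqref{eq} satisfies $\HH^{n-2s}(S)=0$.
\end{thm}

For $s=1$, a bound on the mass implies \eqref{harnack} on compact sets, by Harnack's inequality for the harmonic function $u-v\le u$. So the Dirichlet energy can be removed from Theorem \ref{thmA}, contrary to the expectation in \cite[Remark 1.3]{FWWW}. For $0<s<1$, the Poisson formula gives \eqref{harnack} from a bound on $\int u^+(1+|x|)^{-n-2s}dx$. For $s=2$ some condition on $H$ is necessary: one can rescale the entire solutions in $\R^4$ with arbitrarily small mass found in \cite{CC}, and add dummy variables.

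We next turn to sequences of solutions.

\begin{thm}\label{thm-2}
Let $0<2s<n$, let $\Omega$ be connected, and let $(u_k)$ be stationary solutions to \eqref{eq} with $\int_\Omega Ve^{u_k}dx\le C$. Assume that on each compact subset of $\Omega$ the inequality \eqref{harnack} holds with $\Lambda$ independent of $k$. Then, along a subsequence, the blow-up set
$$\Sigma=\Big\{x\in\Omega:\ \esssup_{B_r(x)\cap\Omega}u_k\to+\infty\ \text{ for every }r>0\Big\}$$
is closed in $\Omega$, $\HH^\alpha(\Sigma)<\infty$, and one of the following occurs:
\begin{itemize}
\item[(i)] $u_k\to-\infty$ locally uniformly in $\Omega\setminus\Sigma$;
\item[(ii)] $u_k$ converges to a function $u$ locally uniformly in $\Omega\setminus\Sigma$.
\end{itemize}
Furthermore:
\begin{itemize}
\item[(a)] If $2s\notin\N$, no mass concentrates. In case (i), $\Sigma=\emptyset$. In case (ii), $\HH^\alpha(\Sigma)=0$ and $e^{u_k}\to e^u$ in $L^1_{loc}(\Omega)$.
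\item[(b)] If $2s\in\N$, then $\Sigma$ is countably $\HH^\alpha$-rectifiable. In case (i), it has positive lower density at each of its points, and locally bounded mean curvature in the sense of Definition \ref{def-mc}.
\end{itemize}
\end{thm}

For $s=1$ only the mass bound is needed, so (b) answers the question of \cite{DH}. For integers $s\ge2$, the argument of \cite{ARS,Ma} shows that, along a subsequence, either $H_k$ is locally bounded, or $H_k/\beta_k\to\vp$ smoothly, with $\beta_k\to\infty$ and $\vp\le0$ a nonzero polyharmonic function. The theorem then applies, under the mass bound alone, away from $\{\vp=0\}$.

The distinction between (a) and (b) is sharp. If $d=2s$ is an integer, the functions
$$u_k(x)=d\log\frac{2k}{1+k^2|x'|^2},\qquad x=(x',x'')\in\R^d\times\R^{n-d},$$
solve \eqref{eq} with $V=d!$ and satisfy the hypotheses. Their mass concentrates on $\{x'=0\}$.

Our last theorem gives the optimal size of the singular set. It covers all $s\le2$, in particular $\D^2u=e^u$ in every dimension $n\ge5$, and it covers every order when $n\le8$.

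\begin{thm}\label{thm-3}
Let $0<2s<n$ and $\min\{2s,n-2s\}\le4$. Let $u$ be a stationary solution to \eqref{eq}. Then $r^{-\alpha}\int_{B_r(a)}e^u\,dx$ is bounded for small $r$, locally uniformly in $a\in\Omega$, and
$$\dim_{\HH}S\le n-\lfloor2s\rfloor-1.$$
At every $a\in S$,
\begin{equation}\label{density}
\lim_{r\to0}\frac1{r^{\alpha}}\int_{B_r(a)}Ve^u\,dx=\frac{2s}{\alpha\,c_{n,s}}.
\end{equation}
If $n\le2s+1$, then $S$ is discrete and $u(x)=-2s\log|x-a|+O(1)$ near each $a\in S$.
\end{thm}

The dimension bound is attained by $u=-2s\log|x'|$ with $x'\in\R^{\lfloor2s\rfloor+1}$, see Lemma \ref{lem-example}. The limit \eqref{density} equals $8\pi$ for $(n,s)=(3,1)$, as found in \cite{DH} under a Morrey assumption. It equals $2\pi$ for $(n,s)=(2,\frac12)$, as in \cite{YZ}.

We work with the density $\rho$ instead of $u$. Stationarity then becomes the virial identity \eqref{virial}, which has the same form for all $s$. This symmetrized form is familiar from the Keller--Segel system \cite{SS}. By Lemma \ref{lem-pos}, the interaction stress of $\rho$ resembles an $\alpha$-dimensional generalized varifold; compare \cite{AS} and, for $s=1$, \cite{FWWW}. The main new step is Theorem \ref{thm-key}, in which the identity is tested with a barrier built from $\rho$ itself at many density levels. The form of the test fields, and the study of the set where the energy blows up, are adapted from White \cite{Wh}. Riesz potentials were used as barriers by Harvey and Lawson \cite{HL}.

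Two questions are left open. We do not know whether the dimension bound of Theorem \ref{thm-3} persists when both $2s$ and $n-2s$ are large, see Remark \ref{rem-sign}. For $2s\in\N$ we do not identify the limit of $Ve^{u_k}$ on $\Sigma$, nor do we decide whether it can charge $\Sigma$ in case (ii).

\section{Small mass regularity and proof of Theorem \ref{thm-1}}\label{sec-2}

Except when they arise as weak limits, the measures $\mu,\lambda$ below are nonnegative, have compact support, and have an $L^1$ density. We put $\kappa=\min\{1,\alpha\}$, and in double integrals $w=x-y$, $\hat w=w/|w|$. For a locally Lipschitz vector field $X$ let
$$I(\lambda)=\iint K(w)\,d\lambda\,d\lambda,\qquad
\BB_X(\lambda)=\frac\alpha2\iint K(w)\,\frac{(X(x)-X(y))\cdot w}{|w|^2}\,d\lambda\,d\lambda.$$
In this section $c,C$ depend only on $n$ and $s$, unless stated otherwise.

\begin{defn}
Let $\mu=\rho\,dx$ and $v=K*\mu$. The pair $(\mu,H)$ is an \emph{equilibrium} in an open set $U$ if $H\in C^1(U)$, $\rho=e^{v+H}$ in $U$, $v\rho\in L^1_{loc}(U)$, and
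\begin{equation}\label{virial}
\BB_X(\mu)=\int(\dv X+X\cdot\nabla H)\,d\mu\quad\text{for all }X\in C^1_c(U,\R^n).
\end{equation}
\end{defn}

By Lemma \ref{lem-virial}, a stationary solution defines an equilibrium through \eqref{decomp}. Equilibria are preserved by the scaling $\rho\mapsto r^{2s}\rho(a+r\,\cdot)$, $H\mapsto H(a+r\,\cdot)+2s\log r$. They can also be localized. If $\mu=\mu'+\mu''$ and $\mu''$ vanishes near $\supp X$, then
\begin{equation}\label{split}
\BB_X(\mu)=\BB_X(\mu')-\int X\cdot\nabla(K*\mu'')\,d\mu.
\end{equation}
Hence $(\mu',H+K*\mu'')$ is an equilibrium in $U\setminus\supp\mu''$.

All our results rest on the next estimate, which bounds the energy by the mass.

\begin{thm}\label{thm-key}
There is $\ve_0\in(0,1)$ with the following property. Let $(\mu,H)$ be an equilibrium in $B_1$ with $\supp\mu\subset\bar B_2$, $H\le0$ and $\mm:=\mu(\R^n)\le\ve_0$. Then
$$\int_{B_{1/2}}v\,d\mu\le C\Big(1+\sup_{B_1}|\nabla H|\Big)\mm.$$
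\end{thm}

We prepare the proof with four lemmas. For a symmetric matrix $P$ set
$$\tr_\alpha P=\min\{\tr(PA):\ 0\le A\le \mathrm{Id},\ \tr A=\alpha\}.$$

\begin{lem}\label{lem-pos}
If $I(\lambda)<\infty$ and $Y$ is a bounded vector field, then
\begin{equation}\label{pos}
\iint K(w)\big[Y(x)\cdot Y(y)-\alpha\,(Y(x)\cdot\hat w)(Y(y)\cdot\hat w)\big]d\lambda\,d\lambda\ge0.
\end{equation}
In particular, $2\BB_{\nabla f}(\lambda)\ge(\tr_\alpha D^2f)\,I(\lambda)$ for every quadratic polynomial $f$.
\end{lem}

\begin{proof}
The matrix $K(w)(\mathrm{Id}-\alpha\,\hat w\otimes\hat w)$ is the derivative of $K(w)w$. Its Fourier transform is therefore $-\xi\otimes\nabla\widehat K$, a positive multiple of $|\xi|^{-2s-2}\,\xi\otimes\xi$. This gives \eqref{pos} for bounded densities. The general case follows by truncation and dominated convergence.

Taking $Y$ constant, we see that $A=\alpha I(\lambda)^{-1}\iint K\,\hat w\otimes\hat w\,d\lambda\,d\lambda$ satisfies $0\le A\le\mathrm{Id}$ and $\tr A=\alpha$. Finally, $2\BB_{\nabla f}(\lambda)=\tr(AD^2f)\,I(\lambda)$.
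\end{proof}

Fix a radial $\phi\in C_c^\infty(B_1)$ such that $\nabla\phi=-\psi^2x$ for a radial $\psi\in C_c^\infty(B_1\setminus\bar B_{1/2})$, normalized by $\int_0^1t^{\alpha-1}\phi(t)\,dt=1$. Then $\phi\ge0$, and $\phi$ is a positive constant on $B_{1/2}$. Define
$$X_r(x)=x\int_r^\infty\sigma^{-\alpha}\phi(x/\sigma)\,\frac{d\sigma}\sigma .$$
This is a smooth gradient field. It satisfies $|X_r|\le|x|^{1-\alpha}$, $|DX_r|\le Cr^{-\alpha}$, and $X_r=|x|^{-\alpha}x$ for $|x|\ge r$. We also set
\begin{equation}\label{defR}
R_\lambda(x,\sigma)=\int K(w)\min\Big\{\frac{|w|}\sigma,\frac\sigma{|w|}\Big\}^\kappa d\lambda(y),
\quad\text{so that}\quad\int_0^\infty R_\lambda(x,\sigma)\frac{d\sigma}\sigma=\frac2\kappa\,K*\lambda(x).
\end{equation}

\begin{lem}\label{lem-radial}
If $I(\lambda)<\infty$, then
$$\BB_{X_r}(\lambda)\ge c\,r^{-\alpha}\int_{B_{r/2}}\int_{B_r(x)}K(w)\,d\lambda(y)\,d\lambda(x)-C\int_r^\infty\sigma^{-\alpha}\int_{B_\sigma}R_\lambda(x,\sigma)\,d\lambda(x)\,\frac{d\sigma}\sigma.$$
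\end{lem}

\begin{proof}
Let $X=\phi x$ and $Y=\psi x$. Then $DX=\phi\,\mathrm{Id}-Y\otimes Y$ and $|Y|^2=-x\cdot\nabla\phi$. By \eqref{pos} we have $2\BB_X(\lambda)\ge\iint K(w)\,k(x,y)\,d\lambda\,d\lambda$, where
$$k(x,y)=\alpha\frac{(X(x)-X(y))\cdot w}{|w|^2}-Y(x)\cdot Y(y)+\alpha\,(Y(x)\cdot\hat w)(Y(y)\cdot\hat w).$$
As $w\to0$, the terms containing $(Y\cdot\hat w)^2$ cancel. For $|w|\ge2$ only the first term is present. Hence
$$\big|k(x,y)-(\alpha\phi+x\cdot\nabla\phi)(x)\,\mathbf 1_{\{|w|<1\}}\big|\le C\min\{|w|,|w|^{-1}\}\big(\mathbf 1_{B_1}(x)+\mathbf 1_{B_1}(y)\big).$$
We rescale this to the field $\sigma^{-\alpha}\phi(x/\sigma)x$ and integrate with respect to $d\sigma/\sigma$ over $(r,\infty)$. The right-hand side produces the error term of the lemma. With $t=\max\{r,|w|\}$, the main term becomes
$$-\int_t^\infty\partial_\sigma\big(\sigma^{-\alpha}\phi(x/\sigma)\big)\,d\sigma=t^{-\alpha}\phi(x/t).$$
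This is nonnegative, and it equals $\phi(0)r^{-\alpha}$ if $|x|<r/2$ and $|w|<r$.
\end{proof}

\begin{lem}\label{lem-loc}
Let $f$ be smooth on a closed ball $B\supset\supp\mu$, let $g=(f^+)^n$, and assume that $\int_{\supp g}v\,d\mu<\infty$. Then, for $x,y\in B$ and $\delta>0$,
\begin{gather}
\max\{g(x),g(y)\}^2\le4^n\min\{g(x),g(y)\}^2+C|w|^\alpha,\label{gg}\\
\BB_{g^2\nabla f}(\mu)\ge\BB_{\nabla f}(g\mu)-\delta I(g\mu)-C_\delta\,\mu(\R^n)^2.\label{loc}
\end{gather}
Here the constants also depend on $B$ and on an upper bound for $\|f\|_{C^{1,1/2}(B)}$.
\end{lem}

\begin{proof}
Inequality \eqref{gg} holds because $f^+$ is Lipschitz. For $X=g^2\nabla f$ we have
$$X(x)-X(y)=g(x)g(y)\big(\nabla f(x)-\nabla f(y)\big)+\big(g(x)-g(y)\big)\big(g(x)\nabla f(x)+g(y)\nabla f(y)\big).$$
The first term gives $\BB_{\nabla f}(g\mu)$. Both $w\cdot\nabla f(x)$ and $w\cdot\nabla f(y)$ equal $f(x)-f(y)+O(|w|^{3/2})$, and $(g(x)-g(y))(f(x)-f(y))\ge0$. Put $G=\max\{g(x),g(y)\}$, so that $|g(x)-g(y)|\le CG^{1-1/n}|w|$. The scalar product of the second term with $w/|w|^2$ is then at least
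$$-CG^{2-1/n}|w|^{1/2}\ge-\delta G^2-C_\delta|w|^n.$$
Now \eqref{loc} follows from \eqref{gg}, after renaming $\delta$.
\end{proof}

Let $m(x,t)=t^{-\alpha}\mu(B_t(x))$, and for $\eta>0$ let
$$L_\eta(x)=\int_0^\infty\min\Big\{1,\frac{m(x,t)}\eta\Big\}\frac{dt}t.$$

\begin{lem}\label{lem-entropy}
Let $\mm=\mu(\R^n)\le1$ and $0\le g\le1$. If $\rho\le e^v$ on $\{g>0\}$, then
$$\int g^2L_\eta\,d\mu\le\frac2s\int g^2v\,d\mu+C_\eta\,\mm.$$
\end{lem}

\begin{proof}
Let $\rho^*$ be the Hardy--Littlewood maximal function of $\rho$. From $m(x,t)\le\min\{Ct^{2s}\rho^*(x),t^{-\alpha}\}$ we get $L_\eta\le C_\eta+\frac1{2s}\log^+\rho^*$. Consider a point where $\rho^*>1$ and $g>0$. If $\rho\ge(\rho^*)^{1/4}$, then $\log\rho^*\le4v$. Otherwise $\rho\log\rho^*\le4(\rho^*)^{1/2}$. The weak $L^1$ bound for $\rho^*$ gives $\int_{\{\rho^*>1\}}(\rho^*)^{1/2}dx\le C\mm$, and the lemma follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm-key}]
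We shall fix $T\ge1$, $\eta\in(0,1)$, $N\in\N$ and $\ve_0$, in this order. Constants denoted by $C'$ may depend on $T,\eta,N$; those denoted by $C$ do not. Put $\eta_j=2^{-j}\eta$ for $1\le j\le N$.

{\bf 1.} \emph{Stopping balls.} Let $G=\{x\in B_{3/4}:\sup_tm(x,t)>\eta\}$. Fix $j$, and attach to each $x\in G$ the largest radius $t$ with $m(x,t)=\eta_j$. Vitali's lemma gives disjoint balls $B_{r_{ij}}(a_{ij})$, with $a_{ij}\in G$, such that
\begin{equation}\label{stop}
m(a_{ij},r_{ij})=\eta_j,\qquad m(a_{ij},t)\le\eta_j\ \text{ for }t\ge r_{ij},
\end{equation}
and the balls $B_{5r_{ij}}(a_{ij})$ cover $G$. We keep finitely many of them, so that the part $G_j$ of $G$ left uncovered satisfies $\int_{G_j}v\,d\mu\le\mm$. Define
$$p(x,\sigma)=\frac1N\sum_{i,j}\Big(\frac{r_{ij}}\sigma\Big)^\alpha\mathbf 1_{\{10r_{ij}\le\sigma,\ |x-a_{ij}|<\sigma\}}.$$
The balls of level $j$ counted here are disjoint and lie in $B_{2\sigma}(x)$. They therefore contribute at most $2^\alpha m(x,2\sigma)/\eta_j$ to $Np$. If there is at least one such ball, this number is at most $3^\alpha$, by \eqref{stop} with $t=3\sigma$. Summing a geometric series in $j$, we obtain
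\begin{equation}\label{packing}
p(x,\sigma)\le\frac CN\min\Big\{1,\frac{m(x,2\sigma)}{\eta_N}\Big\}.
\end{equation}
The factor $1/N$ is the reason for using many levels.

{\bf 2.} \emph{The barrier.} Consider the smooth gradient field
$$F=\frac1N\sum_{i,j}r_{ij}^\alpha\,X_{10r_{ij}}(\cdot-a_{ij}).$$
By the definition of $X_r$, we have $F=\int_0^\infty F_\sigma\,d\sigma/\sigma$, where $|F_\sigma|\le C\min\{1,\sigma\}\,p(\cdot,\sigma)$ and $|DF_\sigma|\le Cp(\cdot,\sigma)$ in $B_2$. Hence \eqref{packing} gives
\begin{equation}\label{Fbounds}
|\dv F|\le\frac CNL_{\eta_N},\qquad
\|F\|_{C^{1/2}(B_2)}\le C\int_0^\infty\min\{1,\sigma\}^{\frac12}\min\Big\{1,\frac{\mm}{\eta_N\sigma^\alpha}\Big\}\frac{d\sigma}\sigma.
\end{equation}
The last integral tends to $0$ with $\mm$. Define $f$ by $\nabla f=-2x+TF$ and $f(0)=\frac12$. We choose $\ve_0$ so small that
$$\|f-(\tfrac12-|x|^2)\|_{C^{1,1/2}(B_2)}\le\tfrac1{20}.$$
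Then $g=(f^+)^n\mathbf 1_{B_2}$ is supported in $B_{3/4}$, $g\le1$, and $g\ge5^{-n}$ on $B_{1/2}$. Put $\lambda=g\mu$ and $I=I(\lambda)<\infty$. By \eqref{gg},
\begin{equation}\label{gv}
\int g^2v\,d\mu\le CI+C\mm.
\end{equation}

{\bf 3.} \emph{Upper bound for $\BB_F(\lambda)$.} We use \eqref{virial} with $X=g^2\nabla f$, together with \eqref{loc} for $\delta=1$. Since $\BB_{-2x}(\lambda)=-\alpha I$, we get
$$T\BB_F(\lambda)\le(\alpha+1)I+T\int g^2\dv F\,d\mu+C(1+\sup|\nabla H|)\mm.$$
By \eqref{Fbounds}, Lemma \ref{lem-entropy} and \eqref{gv},
\begin{equation}\label{upper}
T\BB_F(\lambda)\le\Big(\alpha+1+\frac{CT}N\Big)I+C'(1+\sup|\nabla H|)\mm.
\end{equation}

{\bf 4.} \emph{Lower bound for $\BB_F(\lambda)$.} Lemma \ref{lem-radial} gives, with $c_1=c_1(n,s)>0$,
$$\BB_F(\lambda)\ge\frac{c_1}N\sum_{j=1}^NI_j-C\int\!\!\int_0^\infty p(x,\sigma)R_\lambda(x,\sigma)\frac{d\sigma}\sigma\,d\lambda(x),$$
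where
$$I_j=\sum_i\int_{B_{5r_{ij}}(a_{ij})}\int_{B_{10r_{ij}}(x)}K(w)\,d\lambda(y)\,d\lambda(x).$$
By \eqref{packing} and \eqref{defR}, the error term is at most $CI/N$.

We now estimate the contribution to $I$ of the pairs $(x,y)$ not counted in $I_j$. Those with $x\in G_j$ contribute at most $\mm$. For $x\in B_{3/4}\setminus G_j$, put $t_x=10r_{ij}$ if $x\in B_{5r_{ij}}(a_{ij})$ for some $i$. If there is no such $i$, then $x\notin G$, and we put $t_x=0$. In both cases $m(x,t)\le2^\alpha\eta$ for $t>t_x$. Therefore
$$\int_{\{|w|\ge t_x\}}K(w)\,d\mu(y)\le\alpha\int_{t_x}^\infty m(x,t)\frac{dt}t\le C\eta L_\eta(x).$$
Using \eqref{gg}, Lemma \ref{lem-entropy} and \eqref{gv}, we find
$$I-I_j\le C\eta\int g^2L_\eta\,d\mu+C\mm\le C\eta I+C'\mm.$$
Thus
\begin{equation}\label{lower}
\BB_F(\lambda)\ge\Big(c_1(1-C\eta)-\frac CN\Big)I-C'\mm.
\end{equation}

Take $T\ge2(\alpha+3)/c_1$, then $\eta$ with $C\eta\le\frac12$, and then $N$ large. Comparing \eqref{upper} with \eqref{lower}, we obtain $I\le C'(1+\sup|\nabla H|)\mm$. The theorem follows from \eqref{gv}.
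\end{proof}

To iterate Theorem \ref{thm-key} we need quantities that include the tails of $\mu$. With $d_r(y)=(r^\kappa+|y|^\kappa)^{1/\kappa}$, set
$$M(a,r)=r^\kappa\int\frac{d\mu(y)}{d_r(y-a)^{\alpha+\kappa}},\qquad
v^r(a)=\int\frac{d\mu(y)}{d_r(y-a)^{\alpha}}=\alpha\int_r^\infty M(a,t)\frac{dt}t.$$
The value of $M$ changes by a bounded factor if $r$ changes by a bounded factor, or if $a$ moves by $O(r)$. For $0<t\le r$ we have
\begin{gather}
c\,m(a,r)\le M(a,r)\le C\sum_{j\ge0}2^{-j\kappa}m(a,2^jr),\label{M1}\\
M(a,t)\le C(t/r)^\kappa M(a,r)+(r/t)^\alpha m(a,r).\label{M2}
\end{gather}
For an equilibrium in $U$ and a ball $B_r(a)\Subset U$, let
$$b(a,r)=-H(a)-2s\log r-v^r(a),\qquad\gamma(a,r)=r\sup_{B_r(a)}|\nabla H|.$$
We omit the argument $(a,r)$ when it is clear. Note that
\begin{equation}\label{bprime}
-r\,\partial_rb=2s-\alpha M.
\end{equation}
Since $|x-y|\le d_r(y-a)$ for $x\in \bar B_r(a)$, we also have
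\begin{equation}\label{blow}
r^{2s}\rho\ge e^{-b-\gamma}\ \text{ in }\bar B_r(a),\qquad\text{and hence}\qquad e^{-b-\gamma}\le CM.
\end{equation}
Let $\tilde v=K*(\mathbf 1_{B_{2r}(a)}\mu)$. Comparing $K(x-y)$ with $d_r(y-a)^{-\alpha}$ for $|y-a|\ge2r$, we see that in $B_r(a)$
\begin{equation}\label{tildeH}
r^{2s}\rho=e^{\tilde v+\tilde H},\qquad|\tilde H+b|+r|\nabla\tilde H|\le C(M+\gamma).
\end{equation}
In particular, if $b\ge C_1(M+\gamma)$ for a large constant $C_1$, then $r^{2s}\rho\le e^{-b/4}$ wherever $\tilde v\le b/2$. In that case
\begin{equation}\label{cheb}
\mu(B_t(a))\le\frac2b\int_{B_t(a)}\tilde v\,d\mu+Cr^\alpha e^{-b/4}\quad\text{for }t\le r.
\end{equation}

\begin{prop}\label{prop-decay}
There is $\ve_1\in(0,1)$ such that, if $M(a,r)\le\ve_1$ and $1+\gamma(a,r)\le\ve_1b(a,r)$, then $v(a)\le v^r(a)+C$.
\end{prop}

\begin{proof}
For small $\ve_1$, \eqref{tildeH} allows us to apply Theorem \ref{thm-key} to the rescaling of $\mathbf 1_{B_{2r}(a)}\mu$. This gives $\int_{B_{r/2}(a)}\tilde v\,d\mu\le C(1+\gamma)Mr^\alpha$. By \eqref{cheb},
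$$m(a,r/2)\le C\ve_1M+Ce^{-b/4}.$$
In view of \eqref{M2}, we can fix $\theta\in(0,\frac12)$ and then $\ve_1$ so that
$$M(a,\theta r)\le\tfrac12M(a,r)+Ce^{-b(a,r)/4}\le\ve_1,$$
and so that $\alpha M(a,t)\le s$ for $t\in[\theta r,r]$. By \eqref{bprime}, $b(a,\theta r)\ge b(a,r)+s|\log\theta|$. The hypotheses thus hold at the radius $\theta r$. By induction $M(a,\theta^jr)$ decays geometrically, and $v(a)-v^r(a)=\alpha\int_0^rM(a,t)\,dt/t\le C$.
\end{proof}

\begin{cor}\label{cor-reg}
There is $\ve_2>0$ such that $M(a,r)\le\ve_2$ implies $M(x,r)\le\ve_1$ for all $x\in B_r(a)$. If in addition $B_{2r}(a)\Subset U$ and $\gamma(a,2r)\le1$, then
$$r^{2s}\rho(x)\le Ce^{-b(x,r)}\le C\quad\text{for }x\in B_r(a).$$
\end{cor}

\begin{proof}
We have $M(x,r)\le C\ve_2$. For small $\ve_2$, \eqref{blow} then gives $b(x,r)\ge2/\ve_1$. So Proposition \ref{prop-decay} applies at $x$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm-1}]
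We have $e^H\le\rho$, and by \eqref{harnack} the function $\operatorname{sgn}(H)\log(1+|H|)$ is $\Lambda$-Lipschitz in $B_1$. Hence $\sup_{B_1}H\to-\infty$ as $\ve\to0$, uniformly in $u$. Fix $r=\ve_1/(8\Lambda)$. For $a\in B_{1/2}$,
\begin{equation}\label{gam}
\gamma(a,r)\le\tfrac14\ve_1(1+|H(a)|).
\end{equation}
For small $\ve$ we also have $M(a,r)\le\ve_1$ and $v^r(a)\le1$, so that $b(a,r)\ge|H(a)|-1$. Proposition \ref{prop-decay} gives $v\le C$, and hence $\rho\le C$, in $B_{1/2}$. Smoothness follows by bootstrapping in $\rho=e^{K*\rho+H}$.

Now let $u$ be any stationary solution. Shrinking $\Omega$, we may assume that its mass is finite. If $a\in S$, Corollary \ref{cor-reg} shows that $M(a,r)>\ve_2$ for all small $r$. By \eqref{M1}, $\limsup_{r\to0}m(a,r)>0$. Since $\rho\in L^1$ and $\alpha<n$, such points form an $\HH^\alpha$-null set \cite[Section 2.4]{EG}.
\end{proof}

\section{Proof of Theorem \ref{thm-2}}

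The following notion was introduced, for integer $\alpha$, by White \cite{Wh}.

\begin{defn}\label{def-mc}
A relatively closed set $Z\subset\Omega$ has \emph{locally bounded mean curvature} if there is a locally bounded function $L$ on $\Omega$ such that
$$\tr_\alpha D^2f\le L(z)|\nabla f(z)|$$
whenever $f$ is a quadratic polynomial and $f|_Z$ has a local maximum at $z\in Z$.
\end{defn}

We first show that this property forces integer dimension and rectifiability. The argument is of Alexandrov--Bakelman--Pucci type and is close to that of Santilli \cite{Sa}.

\begin{lem}\label{lem-abp}
Let $Z\ne\emptyset$ have locally bounded mean curvature and $\HH^\alpha(Z)<\infty$. Then $\alpha\in\N$, $Z$ is countably $\HH^\alpha$-rectifiable, and $Z$ has positive lower density at each of its points.
\end{lem}

\begin{proof}
Put $d=\lceil\alpha\rceil$. Fix a point of $Z$, say $0$, and take $r$ so small that $\bar B_{3r}\subset\Omega$ and $rL\le1$ on $B_{3r}$. The function
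$$\Phi(p)=\max\{p\cdot z-\tfrac12|z|^2:\ z\in Z\cap\bar B_{3r}\}$$
is convex. By Alexandrov's theorem (see \cite{AA}), at every $p$ in a set $A\subset B_r$ of full measure, $\Phi$ has a second order expansion with Hessian $P\ge0$, and its subdifferential is differentiable with derivative $P$. The point $z=\nabla\Phi(p)$ is the point of $Z$ nearest to $p$. In particular $|p-z|<r$.

If $z+y\in Z$ and $y$ is small, the definition of $\Phi(p+q)$ gives
$$(p-z)\cdot y-\tfrac12|y|^2+q\cdot y-\tfrac12Pq\cdot q\le o(|q|^2).$$
Choose $q=(P+\delta)^{-1}y$ with $\delta>0$. We find that
$$(p-z)\cdot y+\tfrac12\big((P+\delta)^{-1}-\mathrm{Id}\big)y\cdot y\le0$$
for all such $y$ near $0$. Therefore $\tr_\alpha(P+\delta)^{-1}\le\alpha+1$. For a positive matrix, $\tr_\alpha$ is at least $\alpha-d+1$ times the $d$-th smallest eigenvalue. Letting $\delta\to0$, we conclude that $P$ has $d$ eigenvalues larger than some $c=c(n,s)>0$. So one of its principal $d\times d$ minors is at least $c$.

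By Fubini's theorem, there are a translate $\Pi$ of a coordinate $d$-plane and a set $A'\subset A\cap\Pi$, with $\HH^d(A')\ge cr^d$, on which $\det D^2(\Phi|_\Pi)\ge c$. The gradient of $\Phi|_\Pi$ is injective on $A'$. Indeed, a convex function is affine between two points where it has the same gradient. Moreover, $A'$ is a countable union of sets on which $\nabla\Phi$ is Lipschitz. By the area formula, the projection of $\nabla\Phi(A')$ on $\Pi$ has measure at least $cr^d$. Thus
\begin{equation}\label{piece}
Z\cap B_{2r}\text{ contains a countably $d$-rectifiable set of $\HH^d$-measure at least }cr^d.
\end{equation}
Since $\HH^\alpha(Z)<\infty$, we must have $d=\alpha$. The rectifiable part of $Z$ has density zero at $\HH^\alpha$-almost every point of the purely unrectifiable part \cite[Theorem 6.2]{Mat}. By \eqref{piece}, the latter is a null set.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm-2}]
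{\bf 1.} \emph{The alternative.} Let $\mu_k=\rho_kdx$, $v_k$ and $H_k$ be given by \eqref{decomp}. As in the proof of Theorem \ref{thm-1}, \eqref{harnack} and $e^{H_k}\le\rho_k$ show that $H_k$ is locally uniformly bounded above. Along a subsequence, either
\begin{itemize}
\item[(i)] $H_k\to-\infty$ locally uniformly, or
\item[(ii)] $H_k$ is bounded in $C^1_{loc}(\Omega)$ and converges locally uniformly.
\end{itemize}
We may also assume that $\mu_k\rightharpoonup\mu$ on $\R^n$. Let $M$ be computed from $\mu$, and set
$$\Sigma'=\{a\in\Omega:\ \liminf_{r\to0}M(a,r)\ge\ve_2\}.$$

If $a\notin\Sigma'$, there are arbitrarily small $r$ such that $M_k(a,r)\le\ve_2$ for large $k$. Then $v_k\le C(a,r)$ in $B_r(a)$ for large $k$. In case (ii) this follows from Corollary \ref{cor-reg}. In case (i) it follows from Proposition \ref{prop-decay}, because \eqref{gam} holds and $b_k(x,r)=|H_k(x)|+O(1)$ as $k\to\infty$.

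Conversely, if a subsequence of $(u_k)$ is bounded above near $a$, then $\mu$ has bounded density near $a$, and a neighborhood of $a$ misses $\Sigma'$. Hence $\Sigma'=\Sigma$, and this set is closed in $\Omega$. Outside $\Sigma$ the $\rho_k$ are locally bounded for large $k$, so the $v_k$ are equicontinuous. This gives (i) or (ii) of the statement. By \eqref{M1}, the upper $\alpha$-density of $\mu$ is at least $c$ on $\Sigma$. Therefore \cite[Theorem 6.9]{Mat}
\begin{equation}\label{Hmu}
\HH^\alpha(A)\le C\mu(A)\quad\text{for all Borel sets }A\subset\Sigma.
\end{equation}

In case (i) put $Z=\Sigma$. In case (ii) put
$$Z=\Big\{z\in\Omega:\ \limsup_{k\to\infty}\int_{B_r(z)}v_k\,d\mu_k=\infty\ \text{ for every }r>0\Big\}\subset\Sigma.$$
In both cases $Z$ is closed in $\Omega$, and $v_k\rho_k$ is bounded in $L^1_{loc}(\Omega\setminus Z)$.

{\bf 2.} \emph{The set $Z$ has locally bounded mean curvature.} Let $f_0$ be a quadratic polynomial such that $f_0|_Z$ has a local maximum at $z$. We may assume that $f_0(z)=0$ and $\tr_\alpha D^2f_0>0$. Subtracting a small multiple of $|x-z|^2$, we may also assume that the maximum is strict.

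For small $r$, pick $t>0$ with $f_0+t<0$ on $Z\cap\bar B_r(z)\setminus B_{r/2}(z)$. Pick a smooth $\chi\ge0$, vanishing on $B_{r/2}(z)$, such that $f=f_0+t-\chi$ is negative outside $B_r(z)$. Let $g=(f^+)^n$. Then $g(z)>0$, and the compact set $\supp g\setminus B_{r/2}(z)$ misses $Z$. Hence $\BB_{\nabla\chi}(g\mu_k)$ is bounded. We apply \eqref{virial} with $X=g^2\nabla f$. By \eqref{loc} and Lemma \ref{lem-pos}, for every small $\delta>0$,
\begin{equation}\label{mp}
\big(\tfrac12\tr_\alpha D^2f_0-\delta\big)\,I(g\mu_k)\le O(1)+\int g^2|\nabla f|\,|\nabla H_k|\,d\mu_k\quad\text{as }k\to\infty.
\end{equation}

In case (ii) the right-hand side is bounded, while $I(g\mu_k)$ is unbounded by \eqref{gg}. This contradiction shows that $L=0$ is admissible.

In case (i) let $\beta_k=|H_k(z)|\to\infty$. For small $r$ and large $k$, \eqref{harnack} gives $H_k\le-\beta_k/2$ and $|\nabla H_k|\le3\Lambda\beta_k$ on $B_r(z)$. By \eqref{gg} and $\rho_k\log\rho_k\ge-1$,
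$$4^nI(g\mu_k)\ge\int g^2(\log\rho_k-H_k)\,d\mu_k-O(1)\ge\frac{\beta_k}2\int g^2d\mu_k-O(1).$$
The measure $g^2\mu$ is nonzero, and it is concentrated on $Z\cap B_{r/2}(z)$, where $\nabla f=\nabla f_0$. Divide \eqref{mp} by $\beta_k$, let $k\to\infty$, and then let $\delta,r\to0$. We obtain $\tr_\alpha D^2f_0\le12\cdot4^n\Lambda|\nabla f_0(z)|$.

{\bf 3.} \emph{Conclusion.} By Lemma \ref{lem-abp}, $Z$ is empty if $2s\notin\N$. If $2s\in\N$, it is rectifiable and has positive lower density at each of its points. This settles case (i).

In case (ii), $\rho_k\log\rho_k=(v_k+H_k)\rho_k$ is bounded in $L^1_{loc}(\Omega\setminus Z)$. So $(\rho_k)$ is locally equi-integrable there. It converges almost everywhere, and hence in $L^1_{loc}(\Omega\setminus Z)$. Thus $\mu(\Sigma\setminus Z)=0$, and $\HH^\alpha(\Sigma\setminus Z)=0$ by \eqref{Hmu}. This proves (a) and (b).
\end{proof}

\section{Proof of Theorem \ref{thm-3}}

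In this section $\min\{2s,\alpha\}\le4$. The assertions are local. After localizing and rescaling, we may assume that $(\mu,H)$ is an equilibrium in $B_4$, with $\supp\mu\subset\bar B_8$, $I(\mu)<\infty$ and $H\in C^1(\bar B_4)$. Constants may now depend on $(\mu,H)$, but not on the center $a\in B_1$ or on the radius. Fix $r_0\le\frac18$ with $2r_0\sup|\nabla H|\le1$, and put
$$\EE(a,r)=r^{-\alpha}I(\mathbf 1_{B_r(a)}\mu).$$

\subsection{A monotonicity inequality}

We identify $\R^n\setminus\{0\}$ with the cylinder $\R\times S^{n-1}$ through $x=e^t\omega$. Let $d\omega$ be the uniform probability measure on the sphere. Put
$$J(\sigma)=|e^\sigma\omega-\omega'|^{-\alpha},\qquad q(\sigma,\omega,\omega')=-\tfrac12\,\partial_\sigma\big(J(\sigma)-J(-\sigma)\big).$$
The kernel $q$ has a singularity of order at most $\alpha$ on the diagonal, and it is $O(e^{-\kappa|\sigma|})$ for $|\sigma|\ge1$. Also $\int_\R q\,d\sigma=1$. For a signed measure $\nu$ let $Q(\nu)=\iint q(t-t',\omega,\omega')\,d\nu\,d\nu$. Differentiating $J$, one checks that
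\begin{equation}\label{BQ}
\BB_{X_r}(\lambda)=Q(|x|^{-\alpha}\lambda)\quad\text{if }\lambda(B_r)=0.
\end{equation}

\begin{lem}\label{lem-symbol}
There are continuous functions $q_\ell$, with $q_0(0)=1$ and $q_\ell(\xi)>0$ for $\xi\neq0$, such that
$$Q(\nu)\ge\frac1{2\pi}\int_\R q_\ell(\xi)\Big|\int e^{-i\xi t}Y(\omega)\,d\nu\Big|^2d\xi.$$
Here $Y$ is any $L^2(d\omega)$-normalized real spherical harmonic of degree $\ell$, and $\nu$ is any signed $L^1$ density with compact support in the cylinder and $I(|\nu|)<\infty$.
\end{lem}

\begin{proof}
Let $J_\ell(\sigma)$ be the eigenvalue of the kernel $J(\sigma)$ on harmonics of degree $\ell$. We use the classical formula for the Fourier transform of $|x|^zY(\omega)$, see \cite[Chapter IV]{SW}. For $-\alpha<\operatorname{Re}z<0$ it gives $c_{n,s}K*(|x|^{z-2s}Y)=|x|^zY/P_\ell(z)$, where
$$P_\ell(z)=2^{2s}\,\frac{\Gamma(\frac{\ell+2s-z}2)\,\Gamma(\frac{\ell+n+z}2)}{\Gamma(\frac{\ell-z}2)\,\Gamma(\frac{\ell+\alpha+z}2)}.$$
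Equivalently, $\int J_\ell(\sigma)e^{-z\sigma}d\sigma=c/P_\ell(z)$ with $c>0$. The distribution $-J_\ell'$ decays exponentially at both ends, so its transform $-cz/P_\ell(z)$ extends to $z=i\xi$. Taking the even part, we find that the multiplier of $q$ is
$$q_\ell(\xi)=c\operatorname{Re}\frac{-i\xi}{P_\ell(i\xi)}=\frac{c\,\xi\sin\Theta}{|P_\ell(i\xi)|},\qquad\Theta=-\arg P_\ell(i\xi).$$
It is even and continuous, and $q_0(0)=1$.

Let $y=\xi/2>0$, and let $A(p)$ be a continuous branch of $\arg\Gamma(p+iy)$ for $p\ge0$. Then
$$\Theta=A(\tfrac\ell2+s)+A(\tfrac\ell2+\tfrac\alpha2)-A(\tfrac\ell2)-A(\tfrac\ell2+s+\tfrac\alpha2),\qquad A'(p)=\sum_{j\ge0}\frac y{(p+j)^2+y^2}.$$
The function $A'$ is positive and strictly decreasing, and $\min\{s,\alpha/2\}\le2$. Hence
$$0<\Theta<A(2)-A(0)=\arg(iy)+\arg(1+iy)<\pi,$$
and $q_\ell(\xi)>0$. For bounded densities the lemma now follows from Plancherel's theorem. The general case follows by truncation and Fatou's lemma.
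\end{proof}

\begin{rem}\label{rem-sign}
The restriction on $(n,s)$ is used only here. For $\ell=0$ and fixed $\xi>0$, the angle $\Theta$ tends to infinity as $s,\alpha\to\infty$. For fixed $s,\alpha$, it tends to $\pi/2$ as $\xi\to0$. So $Q$ is indefinite when both $s$ and $\alpha$ are large.
\end{rem}

Let $g_1,g_2\ge0$ satisfy $g_1^2+g_2^2=1$ and $|\nabla g_i|\le C/r$, with $g_1=1$ on $B_r(a)$ and $g_1=0$ outside $B_{2r}(a)$. In cylindrical coordinates centered at $a$, define
$$\nu_{a,r}=g_2|x-a|^{-\alpha}\mu-2s\,\mathbf 1_{[\log r,0]}(t)\,dt\,d\omega.$$

\begin{prop}\label{prop-mono}
For $a\in B_1$ and $r\le\frac18$,
\begin{equation}\label{mono}
\EE(a,2r)+Q(\nu_{a,r})\le C\big((1+M(a,r))^2+b(a,r)^+\big).
\end{equation}
\end{prop}

\begin{proof}
Translate $a$ to the origin. By \eqref{blow} and $M\le Cr^{-\alpha}$, we have $m(0,r)\le Cv^r(0)\le C|\log r|$. Consequently
\begin{equation}\label{moment}
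\int|x|^{\kappa-\alpha}d\mu\le C.
\end{equation}
Use \eqref{virial} with $\chi X_r$, where $\chi\in C_c^\infty(B_2)$ equals $1$ on $B_1$. The field $(1-\chi)X_r$ does not depend on $r$, and $\dv X_r=2s|x|^{-\alpha}$ outside $B_r$. By \eqref{moment},
\begin{equation}\label{m1}
\BB_{X_r}(\mu)=2s\,v^r(0)+O(1+M).
\end{equation}

Let $W=r^{-\alpha}\int_{B_{2r}}R_\mu(x,r)\,d\mu$. Treating separately the pairs with $|w|/r$ small, we have $W\le\delta\,\EE(0,4r)+C_\delta M^2$ for every $\delta>0$. The function
$$1-g_1(x)g_1(y)-g_2(x)g_2(y)=\tfrac12\sum_i(g_i(x)-g_i(y))^2$$
is at most $C\min\{1,|w|/r\}^2$, and it vanishes unless $x$ or $y$ lies in $B_{2r}$. For such pairs,
$$|X_r(x)-X_r(y)|\le Cr^{-\alpha}|w|\min\{1,r/|w|\}^\kappa.$$
Hence $\BB_{X_r}(\mu)\ge\BB_{X_r}(g_1\mu)+\BB_{X_r}(g_2\mu)-CW$. Put $\nu=g_2|x|^{-\alpha}\mu$. We apply Lemma \ref{lem-radial} to the first term and \eqref{BQ} to the second:
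\begin{equation}\label{m2}
\BB_{X_r}(\mu)\ge c\,\EE(0,r/2)+Q(\nu)-CW.
\end{equation}

The mass of $\nu$ is $v^r(0)+O(M)$. The kernel $q$, applied to $\mathbf 1_{[\log r,0]}\,dt\,d\omega$, gives the function $1+O(|x|^\kappa+(r/|x|)^\kappa)$. Expanding the square and using \eqref{moment}, we get
\begin{equation}\label{m3}
Q(\nu_{0,r})=Q(\nu)-4s\,v^r(0)+4s^2|\log r|+O(1+M).
\end{equation}
Together, \eqref{m1}--\eqref{m3} yield, for every $\delta>0$,
\begin{equation}\label{m4}
c\,\EE(0,r/2)+Q(\nu_{0,r})\le\delta\,\EE(0,4r)+C_\delta(1+M)^2+2s\,b.
\end{equation}

Let $\Xi(r)=(1+M)^2+b^+$. By \eqref{bprime}, $\Xi$ changes by a bounded factor when $r$ does. Since $Q\ge0$, for small $\delta$ the ratio $e(r)=\EE(0,r)/\Xi(r)$ satisfies $e(r/2)\le\frac12e(4r)+C$. It is bounded on $[\frac1{16},\frac12]$, and hence on $(0,\frac12]$. Inserting this in \eqref{m4} gives \eqref{mono}.
\end{proof}

\subsection{Morrey estimate and bounds at singular points}

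\begin{lem}\label{lem-morrey}
We have $M(a,r)\le C$ for all $a\in B_1$ and $r>0$.
\end{lem}

\begin{proof}
Suppose that $r\le r_0$ and $b\ge T(1+M)$, with $T$ large. Then \eqref{cheb} and \eqref{mono} give $m(a,r)\le C+CM/T$. By \eqref{M2} we can therefore fix $\theta$, and then $T$, so that $M_j=M(a,\theta^jr_0)$ and $b_j=b(a,\theta^jr_0)$ satisfy
\begin{equation}\label{it1}
b_j\ge T(1+M_j)\quad\Longrightarrow\quad M_{j+1}\le\tfrac12M_j+C_2.
\end{equation}
By \eqref{blow} and \eqref{bprime},
\begin{equation}\label{it2}
-\log M_j-C\le b_{j+1}\le b_j+C_3-c_3M_j.
\end{equation}
In particular $M_j\le C(1+b_j^+)$.

Let $\bar M\ge\max\{M_0,2C_2,C_3/c_3\}$ be independent of $a$. Suppose that $M_j>\bar M$, and let $i<j$ be the last index with $M_i\le\bar M$. The conclusion of \eqref{it1} fails for $i$, so $b_i<T(1+\bar M)$. By \eqref{it2}, $b_j\le b_{i+1}\le b_i+C_3$. Hence $M_j\le C$.
\end{proof}

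This proves the first assertion of Theorem \ref{thm-3}. For $r\le r_0$ we now have
\begin{equation}\label{mono2}
b(a,r)\ge-C,\qquad\EE(a,2r)+Q(\nu_{a,r})\le C(1+b(a,r)^+).
\end{equation}
Moreover, $|\nu_{a,r}|$ gives bounded mass to every slab $[t,t+1]\times S^{n-1}$. By \eqref{M2}, for each $\ve>0$ there are $T_\ve\ge1$ and $c_\ve>0$ such that
\begin{equation}\label{Mtom}
M(a,t)\ge\ve\quad\Longrightarrow\quad m(a,T_\ve t)\ge c_\ve.
\end{equation}

\begin{lem}\label{lem-b}
We have $b(a,r)\le C$ for all $a\in S\cap B_{1/2}$ and $r\le r_0$.
\end{lem}

\begin{proof}
{\bf 1.} We claim that for $x\in B_1$ and $t<r\le r_0$,
\begin{equation}\label{osc}
|b(x,r)-b(x,t)|^2\le C\big(1+\log(r/t)\big)\big(1+b(x,t)^+\big).
\end{equation}
Let $\zeta$ be a Schwartz function with $\int\zeta=1$ and $\widehat\zeta\in C_c^\infty(\R)$. Let $\psi=\zeta*\mathbf 1_{[\log t,\log r]}$. Lemma \ref{lem-symbol} with $Y=1$ gives
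$$\Big|\int\psi\,d\nu_{x,t}\Big|^2\le C\|\psi\|_{L^2}^2\,Q(\nu_{x,t})\le C\log(r/t)\,Q(\nu_{x,t}).$$
On the other hand, by Lemma \ref{lem-morrey},
$$\int\psi\,d\nu_{x,t}=\int_{\{t<|w|<r\}}K(w)\,d\mu(y)-2s\log\frac rt+O(1)=b(x,r)-b(x,t)+O(1).$$
So \eqref{osc} follows from \eqref{mono2}.

{\bf 2.} Suppose that $\beta=b(a,r)$ is large. By Corollary \ref{cor-reg}, $M(a,t)>\ve_2$ for all $t\le r_0$. Hence $m(a,r)\ge c$, by \eqref{Mtom}. For $x\in B_r(a)$ we have $b(x,r)=\beta+O(1)$, and $M(x,r)>\ve$ for a fixed $\ve\in(0,\ve_2]$. By \eqref{mono2} and Chebyshev's inequality, the set
$$A=\{x\in B_r(a):\ \tilde v(x)\le C\beta\}$$
satisfies $\mu(A)\ge cr^\alpha$ if $C$ is large enough.

For $x\in A$ we have $\alpha\int_0^rM(x,t)\,dt/t=v(x)-v^r(x)\le C\beta$. So there is a largest $t_x<r$ with $M(x,t_x)=\ve$, and $\log(r/t_x)\le C\beta$. Now \eqref{osc} forces $b(x,t_x)\ge c\beta$. By Corollary \ref{cor-reg},
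$$\rho(x)\le Ct_x^{-2s}e^{-c\beta}\quad\text{for }x\in A.$$
For $\sigma=2^{-j}r$ let $A_\sigma=\{x\in A:\sigma/2<t_x\le\sigma\}$. By \eqref{Mtom}, Fubini's theorem and Lemma \ref{lem-morrey},
$$|A_\sigma|\le C\int_{B_r(a)}m(x,T_\ve\sigma)\,dx\le C\sigma^{2s}r^\alpha.$$
At most $C\beta$ of these sets are nonempty. Therefore $cr^\alpha\le\mu(A)\le C\beta e^{-c\beta}r^\alpha$, which bounds $\beta$.
\end{proof}

\subsection{Tangent measures and the singular set}

Put $\mu_{a,r}(A)=r^{-\alpha}\mu(a+rA)$. For a constant $C_4$, let $\mathcal C$ be the set of measures $\rho_0\,dx$ such that $\rho_0\ge0$ is homogeneous of degree $-2s$ and
$$\int_{B_1}\rho_0\,dx=\frac{2s}\alpha,\qquad\int_{B_1}\rho_0\log^+\rho_0\,dx\le C_4.$$
This set is compact for the weak convergence of measures.

\begin{lem}\label{lem-tangent}
For a suitable $C_4$ and every $a\in S\cap B_{1/2}$, all limit points of $\mu_{a,r}$ as $r\to0$ belong to $\mathcal C$.
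\end{lem}

\begin{proof}
By Lemma \ref{lem-b} and \eqref{mono2}, $\EE(a,2r)+Q(\nu_{a,r})\le C$. Let $Y$ be a spherical harmonic, and let $\widehat\zeta\in C_c^\infty(\R)$. If $Y$ is not constant, we require that $\widehat\zeta$ vanish near $0$. Let $\nu_{a,0}$ be the limit of $\nu_{a,r}$ as $r\to0$. By Lemma \ref{lem-symbol} and Fatou's lemma, the function
$$\tau\mapsto\int\zeta(\tau-t)Y(\omega)\,d\nu_{a,0}$$
belongs to $L^2(\R)$. It is also Lipschitz, so it tends to $0$ as $\tau\to-\infty$.

Let $\mu_0$ be a limit point, and put $\nu_0=|x|^{-\alpha}\mu_0-2s\,dt\,d\omega$. It follows that the Fourier transform in $t$ of each $Y$-component of $\nu_0$ is supported at $0$, and that the component with $Y=1$ vanishes. These components have bounded mass on unit intervals, so they are multiples of $dt$. Since $\mu_0(\{0\})=0$, the measure $\mu_0$ is $\alpha$-homogeneous and $\mu_0(B_1)=2s/\alpha$.

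Finally, \eqref{tildeH} gives $\log(r^{2s}\rho)\le\tilde v+C$ in $B_r(a)$. So the densities of $\mu_{a,r}$ are bounded in $L\log L(B_1)$, and this bound passes to $\mu_0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm-3}]
Lemmas \ref{lem-morrey} and \ref{lem-tangent} give the Morrey bound and \eqref{density}. For the dimension we use Almgren's stratification argument, as presented in \cite[Section 3.4]{Si}. Put $d=\lceil\alpha\rceil-1=n-\lfloor2s\rfloor-1$, and fix a metric for weak convergence. For each $\delta>0$, the set $S\cap B_{1/2}$ is the union over $j\in\N$ of the sets
$$S_{\delta,j}=\{a\in S\cap B_{1/2}:\ \operatorname{dist}(\mu_{a,r},\mathcal C)\le\delta\ \text{ for all }r\le1/j\}.$$

{\bf Claim:} For each $\ve>0$ there is $\delta>0$ such that, for all $j$, all $a\in S_{\delta,j}$ and all $r\le1/j$, the set $S_{\delta,j}\cap B_r(a)$ lies within distance $\ve r$ of a $d$-plane through $a$.

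Suppose not. Rescale and pass to the limit as $\delta\to0$. We obtain $\mu_0\in\mathcal C$ and a set $F\subset\bar B_1$, spanning a subspace of dimension $d'\ge d+1\ge\alpha$, such that $\mu_0(z+\cdot)\in\mathcal C$ for all $z\in F$. A measure that is $\alpha$-homogeneous about both $0$ and $z$ is invariant under translations along $z$. Hence $\mu_0=\mathcal L^{d'}\otimes\mu'$, where $\mu'$ is a nonzero Radon measure, homogeneous of degree $\alpha-d'\le0$. This is possible only if $d'=\alpha<n$ and $\mu'$ is a Dirac mass. But $\mu_0$ is absolutely continuous. The Claim is proved.

By the covering lemma in \cite[Section 3.4]{Si}, a set with the property in the Claim has dimension at most $d+o(1)$ as $\ve\to0$. Hence $\dim_\HH S\le d$.

Finally, let $\alpha\le1$ and $a\in S\cap B_{1/2}$. Take any sequence $x_j\to a$ with $r_j=|x_j-a|>0$. Along a subsequence, $\mu_{a,r_j}\rightharpoonup\mu_0\in\mathcal C$ and $(x_j-a)/r_j\to z$. The upper $\alpha$-density of $\mu_0$ is constant on the open ray through $z$. This ray has positive $\HH^\alpha$-measure and $\mu_0$ is absolutely continuous, so the density is zero. By \eqref{M1} and Lemma \ref{lem-morrey}, there is $t>0$ such that $M(x_j,tr_j)\le\ve_2$ for large $j$. Corollary \ref{cor-reg} shows that $x_j\notin S$ and that $r_j^{2s}\rho(x_j)$ is bounded. As the sequence was arbitrary, $a$ is isolated in $S$ and $|x-a|^{2s}\rho(x)$ is bounded above near $a$. It is bounded away from zero by \eqref{blow} and Lemma \ref{lem-b}.
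\end{proof}

\section{Two lemmas on stationarity}

\begin{lem}\label{lem-virial}
Let $u$ be a stationary solution to \eqref{eq} with finite mass, and let $\mu=\rho\,dx$ and $H$ be given by \eqref{decomp}. Then $(\mu,H)$ is an equilibrium in $\Omega$.
\end{lem}

\begin{proof}
Write $c=c_{n,s}$. By density it suffices to consider $X\in C_c^\infty(\Omega,\R^n)$. Take $\chi\in C_c^\infty(\Omega,[0,1])$ equal to $1$ near $\supp X$. The measure $\mu_0=\chi\mu=c\chi(-\D)^su$ belongs to $H^{-s}$ and has compact support. Since $2s<n$,
$$I(\mu_0)=c^{-1}\|\mu_0\|_{\dot H^{-s}}^2<\infty.$$
In particular $v\rho\in L^1_{loc}(\Omega)$. The function $v_0=K*\mu_0$ lies in $\dot H^s$, and $h=u-v_0$ is $s$-harmonic, hence smooth, near $\supp X$.

Let $\Phi_t=\mathrm{id}+tX$ and $D(t)=\frac c2\|v_0\circ\Phi_t\|^2_{\dot H^s}$. In $H^s$ we have
$$u\circ\Phi_t-u=(v_0\circ\Phi_t-v_0)+tX\cdot\nabla h+O(t^2),$$
and $v_0\circ\Phi_t\to v_0$ in $\dot H^s$. Changing variables in the exponential term, we find
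$$c\big(E(u\circ\Phi_t)-E(u)\big)=D(t)-D(0)+t\int\big(\dv X+X\cdot\nabla(h+\log V)\big)d\mu+o(t).$$
By \eqref{stat}, $D'(0)$ exists and equals minus the last integral.

Let $\mu_t$ be the image of $\mu_0$ under $\Phi_t^{-1}$. By the Cauchy--Schwarz inequality,
$$I(\mu_0)=\int v_0\circ\Phi_t\,d\mu_t\le D(t)+\tfrac12I(\mu_t),$$
with equality at $t=0$. By dominated convergence, the derivative of $\frac12I(\mu_t)$ at $0$ is $\BB_X(\mu_0)$. Hence $\BB_X(\mu_0)=-D'(0)$. Since $h+\log(cV)=H+K*(\mu-\mu_0)$, the identity \eqref{virial} follows from \eqref{split}.
\end{proof}

\begin{lem}\label{lem-example}
Let $d=\lfloor2s\rfloor+1$ and $x=(x',x'')\in\R^d\times\R^{n-d}$. Then $u=-2s\log|x'|$ is a stationary solution to \eqref{eq} for a constant $V>0$.
\end{lem}

\begin{proof}
Since $d>2s$, we have $u\in H^s_{loc}$ and $e^u\in L^1_{loc}$. The Fourier transform in $\R^d$ shows that $(-\D)^su$ is a positive multiple of $|x'|^{-2s}$.

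Write the $\dot H^s$ norm in terms of the derivatives of order $\lfloor s\rfloor$, using their Gagliardo seminorm if $s\notin\N$. A change of variables shows that the left-hand side of \eqref{stat} is differentiable at $t=0$, and that the derivative is a vector-valued distribution acting on $X$. This distribution is supported on $\{x'=0\}$, does not depend on $x''$, and is homogeneous of degree $-2s-1>-d-1$. It is therefore a constant vector times $\delta_0(x')$. Since $u$ is even, the vector is zero.
\end{proof}

\end{document}
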